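\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\TT{{\mathbb T}}
\def\MM{{\mathbb M}}
\def\CC{{\mathcal C}}
\def\cA{{\mathcal A}}
\def\DD{{\mathcal D}}
\def\FF{{\mathcal F}}
\def\GG{{\mathcal G}}
\def\JJ{{\mathcal J}}
\def\YY{{\mathcal Y}}
\def\eps{\varepsilon}
\def\wsto{\stackrel{*}{\rightharpoonup}}
\def\Lip{{\rm Lip}}
\def\lip{{\rm lip}}
\def\St{{\rm St}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Quasiconvexity in metric Sobolev spaces]{On the classification of the notions of quasiconvexity in metric Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

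\begin{document}

\begin{abstract}
We determine all the convexity conditions which can govern the lower semicontinuity of vectorial variational integrals on a metric measure space with a finite-dimensional gradient. They are exactly the closed convex cones of quasiconvex functions which contain the affine functions and are stable under maxima, translations and linear maps of the target. In particular, there is a space on which polyconvexity is necessary and sufficient for lower semicontinuity. On doubling spaces with a Poincar\'e inequality, we identify the relaxed integrand as the envelope with respect to such a cone, and we show that every cone is a decreasing intersection of cones realized by these spaces. We also construct a doubling space with a $(1,1)$-Poincar\'e inequality, of any given analytic dimension $N\geq2$, on which only convex integrands are lower semicontinuous.
\end{abstract}

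\maketitle

\section{Introduction}

Consider a compact metric measure space $(X,d,\mu)$ with an $N$-dimensional gradient $\nabla$ (see \S2.1), an exponent $p\in]1,\infty[$, and a field $\{L_x\}$ of $p$-coercive integrands of $p$-growth on the space $\MM$ of $m\times N$ matrices. The associated relaxed functional is
\begin{equation}\label{Ebar}
\overline E(u;A):=\inf\left\{\liminf_{j\to\infty}\int_AL_x(\nabla u_j)d\mu:\Lip(X;\RR^m)\ni u_j\to u\hbox{ in }L^p_\mu\right\},
\end{equation}
where $A\subset X$ is open. On a euclidean domain, lower semicontinuity amounts to Morrey's quasiconvexity, and the density of $\overline E$ is the quasiconvex envelope $QL_x$ (see \cite{Mo,AF,Da}). With a view to hyperelastic structures with singularities, Anza Hafsa and Mandallena \cite{AM1} proved that, on a doubling length space with a Poincar\'e inequality, the density of $\overline E$ is
\begin{equation}\label{Qmu}
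\mathcal Q_\mu L_x(\xi)=\lim_{\rho\to0}\ \inf_{w\in W^{1,p}_{\mu,0}(Q_\rho(x);\RR^m)}\frac1{\mu(Q_\rho(x))}\int_{Q_\rho(x)}L_y(\xi+\nabla w(y))d\mu(y),
\end{equation}
which they called the $\mu$-quasiconvexification of $\{L_x\}$.

Formula \eqref{Qmu} is a limit of variational problems on $X$ itself, and it leaves open what $\mu$-quasiconvexity is. Is it a property of the single function $L_x$? Does it depend on $p$? Do the polyconvex energies of elasticity \cite{Ba} have it? Must some non-convex function have it? We answer these questions by finding all the conditions which can take the place of Morrey's.

For measures on euclidean space, the convex case was treated in \cite{BBS}, and non-convex integrands in \cite{Ma,Fr}, where sufficiency of quasiconvexity is obtained for suitable rectifiable measures. For Riemannian manifolds see \cite{CLM}. In all these cases one recovers Morrey's condition on a tangent space. In Cheeger--Sobolev spaces, \eqref{Qmu} has been extended to $\Gamma$-limits and to unbounded integrands \cite{AM2,AM3}, and a condition of the same implicit type characterizes lower semicontinuity \cite{AM4}. In a different direction, polyconvexity is equivalent to ellipticity with respect to real chains \cite{BI} and with respect to multigraphs \cite{DLY}. To our knowledge, no classification was available, and no space with $m,N\geq2$ was known on which polyconvexity or convexity is the exact condition. Our results are of three kinds.

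Firstly, at almost every point $x$ of any space, the lower semicontinuous integrands form a set $\CC_x$ which obeys three simple axioms (see Definition \ref{cone}). We call such a set a \emph{Morrey cone}. Under the doubling and Poincar\'e conditions, the density of $\overline E$ is the largest element of $\CC_x$ below $L_x$ (see Theorem \ref{structure}). The cone depends neither on $L$ nor on $p$.

Secondly, and this is our main result, the three axioms are the only constraints: \emph{every Morrey cone is the exact lower semicontinuity condition of some compact metric measure space}. On this space the relaxation of $L$ is the envelope of $L$ in the cone, for all $p$ at once (see Theorem \ref{realization}). This applies for instance to polyconvexity.

Thirdly, the doubling condition and the strongest Poincar\'e inequality do not restore any euclidean rigidity. Every Morrey cone is a decreasing intersection of cones realized under these assumptions (see Theorem \ref{PIlattice}). This determines all the implications between lower semicontinuity properties that are valid on such spaces (see Corollary \ref{complete}). Moreover, on one such space $\mathcal Q_\mu L_x$ is always the \emph{convex} envelope of $L_x$ (see Theorem \ref{PIconvex}). Thus the hypotheses of \cite{AM1} imply no compensated compactness whatsoever.

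The first part adapts classical euclidean tools: Young measures \cite{KP,Sy}, the iteration of Kohn and Strang \cite{KoS} and Lipschitz truncation \cite{AF}. The spaces in Theorems \ref{realization} and \ref{PIlattice} are inverse limits of cube complexes, in the spirit of \cite{La,CK}, and they contain periodic families of planes of prescribed slopes, as do the chains of \cite{DLY}. The new point is that the weights are not balanced across faces, as they are in \cite[\S11]{CK}, and that the planes are glued so as to create a prescribed oscillation of gradients and nothing beyond what it generates. The space in Theorem \ref{PIconvex} is defined by merely continuous vector fields. Other non-smooth anisotropic spaces with a Poincar\'e inequality are built in \cite{KS,EL}.

\medskip

Section 2 contains the setting (\S2.1), the classification (\S2.2) and the results for Cheeger's differentiable structure (\S2.3). In Section 3 we prove a duality lemma for Morrey cones and collect some facts on euclidean lower semicontinuity and on Poincar\'e inequalities. The four theorems are proved in \S\S4.1--4.4.

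\subsubsection*{Some basic notation}
\begin{itemize}
\item $Q_r(x)$ is the open ball of center $x$ and radius $r$, and $\TT:=\RR^N/\ZZ^N$ carries the $\ell^\infty$ distance.
\item $\Lip(f)$ is the Lipschitz constant of $f$. We set $\lip f(x):=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$ and $\lip_af(x):=\lim_{r\to0}\Lip(f|_{Q_r(x)})$.
\item For Lipschitz maps, $u_j\wsto u$ means that $u_j\to u$ uniformly and $\sup_j\Lip(u_j)<\infty$.
\item $C(\MM)$ has the topology of locally uniform convergence, and $\langle\nu,f\rangle:=\int fd\nu$.
\item $a\approx b$ means $C^{-1}b\leq a\leq Cb$, where $C$ is a constant which may change from line to line.
\end{itemize}
Quasiconvexity always refers to Morrey's condition. Quasiconvex functions are convex in each entry. Hence a locally bounded family of them is relatively compact in $C(\MM)$.

\section{Main results}

\subsection{Gradients on a metric measure space}
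In what follows $(X,d)$ is compact, $\mu\neq0$ is a finite Radon measure and $m,N\geq1$.

\begin{definition}
A \emph{gradient of dimension $N$} is a linear map $D:\Lip(X)\to L^\infty_\mu(X;\RR^N)$ such that:
\begin{itemize}
\item[(D$_1$)] $\|Df\|_\infty\leq C\,\Lip(f)$, and $Df_j\to0$ weakly$^*$ in $L^\infty_\mu$ whenever $f_j\wsto0$;
\item[(D$_2$)] $D\Psi(f_1,\dots,f_n)=\sum_i\partial_i\Psi(f_1,\dots,f_n)Df_i$ for every smooth $\Psi$;
\item[(D$_3$)] there are countably many $\varphi\in\Lip(X;\RR^N)$ such that, at a.e.\ $x$, one of the matrices $\nabla\varphi(x)$ is invertible.
\end{itemize}
Here $\nabla u$ is the matrix whose rows are the $Du_i$.
\end{definition}

Thus $D$ consists of $N$ independent derivations in the sense of \cite{We}. Applying (D$_1$) and (D$_2$) to $j^{-1}\sin(j(f-c))$ shows that $Df=0$ a.e.\ on $\{f=c\}$. We are therefore in the framework of \cite[\S2.1]{AM1}, with trivial normal spaces. As there, $W^{1,p}_\mu(X;\RR^m)$ is the completion of $\Lip(X;\RR^m)$ for the norm $\|u\|_p+\|\nabla u\|_p$.

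We call $X$ a \emph{$p$-PI space} if $\mu$ is doubling and $X$ supports a weak $(1,p)$-Poincar\'e inequality for upper gradients. Such a space is always equipped with Cheeger's differential \cite{Ch}, normalized by $|Df|\approx\lip f$. To simplify the notation we assume that all its charts have the same dimension $N$, so that it is a gradient of dimension $N$. A $1$-PI space is $p$-PI for all $p$.

A \emph{field of integrands} is a family of functions $L_x\in C(\MM)$, measurable in $x$ and bounded on bounded sets uniformly in $x$. It is \emph{lower semicontinuous on $X$} if
$$
\int_XL_x(\nabla u)d\mu\leq\liminf_{j\to\infty}\int_XL_x(\nabla u_j)d\mu\quad\hbox{whenever }u_j\wsto u\hbox{ in }\Lip(X;\RR^m).
$$
When dealing with \eqref{Ebar} we assume that $p\in]1,\infty[$ and that, for some $c\geq1$,
\begin{equation}\label{growth}
c^{-1}|\xi|^p\leq L_x(\xi)\leq c(1+|\xi|^p).
\end{equation}

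\subsection{Classification theorems}

\begin{definition}\label{cone}
A set $\CC\subset C(\MM)$ is a \emph{Morrey cone} if:
\begin{itemize}
\item[(M$_1$)] $\CC$ is a closed convex cone which contains the affine functions, and $\max(f,g)\in\CC$ for all $f,g\in\CC$;
\item[(M$_2$)] $\xi\mapsto f(\zeta+B\xi)$ belongs to $\CC$ for all $f\in\CC$, all $\zeta\in\MM$ and all $m\times m$ matrices $B$;
\item[(M$_3$)] every $f\in\CC$ is quasiconvex.
\end{itemize}
The \emph{$\CC$-envelope} of $L$ is $\CC L:=\sup\{f\in\CC:f\leq L\}$.
\end{definition}

The convex functions form the smallest Morrey cone and the quasiconvex functions the largest. The polyconvex functions form the smallest Morrey cone containing all linear combinations of minors (see \cite[Chapter 5]{Da}). In \S4.1 we attach to every $(X,d,\mu,D)$ a family $\{\CC_x\}$, canonically defined up to a null set, with the following properties.

\begin{theorem}\label{structure}
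For a.e.\ $x$, $\CC_x$ is a Morrey cone. Moreover:
\begin{itemize}
\item[(a)] a field $\{L_x\}$ is lower semicontinuous on $X$ if and only if $L_x\in\CC_x$ for a.e.\ $x$;
\item[(b)] under \eqref{growth}, $\{\CC_xL_x\}$ is a field of integrands, $\CC_xL_x\in\CC_x$ for a.e.\ $x$, and
\begin{equation}\label{upper}
\overline E(u;A)\leq\int_A\CC_xL_x(\nabla u)d\mu
\end{equation}
for all $u\in W^{1,p}_\mu(X;\RR^m)$ and all open sets $A$;
\item[(c)] equality holds in \eqref{upper} if $X$ is a $p$-PI space.
\end{itemize}
\end{theorem}

In the setting of \cite[Corollary 2.29]{AM1} we thus have $\mathcal Q_\mu L_x(\nabla u)=\CC_xL_x(\nabla u)$ a.e., for every $u$. In particular the relaxed density lies between the convex and the quasiconvex envelopes of $L_x$. Our main result is the converse.

\begin{theorem}\label{realization}
Let $\CC$ be any Morrey cone. There is a compact metric measure space of Hausdorff dimension $N$, with a gradient of dimension $N$, such that $\CC_x=\CC$ for a.e.\ $x$. For every $p\in]1,\infty[$ and every $L\in C(\MM)$ satisfying \eqref{growth}, one has on this space
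\begin{equation}\label{formula}
\overline E(u;A)=\int_A\CC L(\nabla u)d\mu
\end{equation}
for all $u\in W^{1,p}_\mu(X;\RR^m)$ and all open sets $A$. Furthermore, $W^{1,p}_\mu$ is the usual Sobolev space of $(X,d,\mu)$ defined by upper gradients, with an equivalent norm.
\end{theorem}

\subsection{The case of Cheeger's differentiable structure}

\begin{definition}
A \emph{lattice law} is a probability measure on $\MM$ with barycenter $0$ whose support is $S_n:=\{-n,\dots,n\}^{m\times N}$ for some $n\geq1$. Given a nonempty set $\Sigma$ of lattice laws, $\CC[\Sigma]$ is the set of all quasiconvex $f$ such that
\begin{equation}\label{jensen}
f(\zeta)\leq\sum_\xi\nu(\xi)f(\zeta+B\xi)
\end{equation}
for all $\nu\in\Sigma$, all $\zeta\in\MM$ and all $m\times m$ matrices $B$.
\end{definition}

Clearly $\CC[\Sigma]$ is a Morrey cone. By Lemma \ref{duality} below, every Morrey cone has this form with $\Sigma$ countable.

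\begin{theorem}\label{PIlattice}
If $\CC=\CC[\Sigma]$ with $\Sigma$ finite, then the space in Theorem {\rm\ref{realization}} can be taken to be a geodesic $1$-PI space with its Cheeger differential.
\end{theorem}

The smallest cone is obtained by a different construction.

\begin{theorem}\label{PIconvex}
Let $N\geq2$. The torus $\TT\times\TT$ admits a geodesic distance, inducing its topology, for which the Lebesgue measure makes it a $1$-PI space with a Cheeger differential of dimension $N$ and with the following property. For every $m\geq1$ and a.e.\ $x$, $\CC_x$ is the cone of convex functions. Consequently, for every $p\in]1,\infty[$ and every field satisfying \eqref{growth}, the density of $\overline E$ is the convex envelope of $L_x$.
\end{theorem}

\begin{corollary}\label{complete}
Let $\GG$ be a set of quasiconvex functions and let $\CC$ be the smallest Morrey cone containing $\GG$. For $g\in C(\MM)$ the following are equivalent:
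\begin{itemize}
\item[(i)] $g\in\CC$;
\item[(ii)] $g$ is lower semicontinuous on every space on which all $f\in\GG$ are;
\item[(iii)] $g$ is lower semicontinuous on every geodesic $1$-PI space on which all $f\in\GG$ are.
\end{itemize}
Moreover, if $L\in C(\MM)$ satisfies \eqref{growth}, then $\CC L$ is a locally uniform decreasing limit of relaxed densities of $L$ on geodesic $1$-PI spaces.
\end{corollary}

\begin{proof}
If all $f\in\GG$ are lower semicontinuous on $X$, then Theorem \ref{structure}(a), applied to a countable dense subset of $\GG$, gives $\CC\subset\CC_x$ a.e. So (i) implies (ii), which implies (iii). Write $\CC=\CC[\{\nu_1,\nu_2,\dots\}]$. The cones $\CC^j:=\CC[\{\nu_1,\dots,\nu_j\}]$ decrease to $\CC$ and are realized by Theorem \ref{PIlattice}, so (iii) implies (i). Finally, $\CC^jL\geq\CC L$ decreases locally uniformly to a function below $L$ which belongs to every $\CC^j$. This function is $\CC L$.
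\end{proof}

For example, $g$ is polyconvex if and only if it is lower semicontinuous on every $1$-PI space on which the minors are weakly continuous.

\begin{remark}
Already for $m=N=2$, the $1$-PI spaces give a continuum of different theories. Let $\nu$ be $(1-s)$ times the uniform law on $S_1$ plus $s$ times the uniform law on $\{\pm{\rm diag}(1,-1)\}$, with $s\in]0,1[$. For $f_t(\xi):=|\xi|^2+t\det\xi$, condition \eqref{jensen} reads $\frac{4-s}3|B|^2\geq ts\det B$ for all $B$, that is, $|t|\leq\frac{8-2s}{3s}$. Together with Theorem \ref{PIconvex} and the flat torus, this gives for every $\tau\in[2,\infty]$ a $1$-PI space on which $f_t$ is lower semicontinuous exactly when $|t|\leq\tau$.
\end{remark}

The Poincar\'e inequality cannot be added to Theorem \ref{realization} for all cones.

\begin{proposition}
If $m,N\geq2$, there is no $2$-PI space on which $\CC_x$ is the cone of polyconvex functions for a.e.\ $x$.
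\end{proposition}

\begin{proof}
Such a space is $p$-PI for some $p\in]1,2[$ by \cite{KZ}. Let $\xi_0:=e_1\otimes e_1+e_2\otimes e_2$ and $L(\xi):=1+{\rm dist}^p(\xi,\{\pm\xi_0\})$. Polyconvex functions of subquadratic growth are convex \cite[Chapter 5]{Da}, so $\CC_xL(0)=1$. Theorem \ref{structure}(c) provides Lipschitz maps $w_j\to0$ with ${\rm dist}(\nabla w_j,\{\pm\xi_0\})\to0$, both in $L^p_\mu$. Apply Lemma \ref{truncation} with $q=p$ and $\lambda=|\xi_0|+1$. By the weak type estimate for the maximal function, $\mu(w_j^\lambda\neq w_j)\to0$. Hence $w^\lambda_j\wsto0$, and the integral of the polyconvex function $\xi_{12}\xi_{21}-\xi_{11}\xi_{22}$ at $\nabla w_j^\lambda$ tends to $-\mu(X)<0$. This contradicts Theorem \ref{structure}(a).
\end{proof}

We do not know exactly which Morrey cones occur on $p$-PI spaces for a given $p$.

\section{Auxiliary results}

\subsection{Generation of Morrey cones by lattice laws}
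The second half of the next proof is Edwards' duality argument for Jensen measures \cite{Ed}.

\begin{lemma}\label{duality}
Every Morrey cone $\CC$ equals $\CC[\Sigma]$ for some countable set $\Sigma$ of lattice laws.
\end{lemma}

\begin{proof}
Let $\JJ$ be the convex set of compactly supported probability measures $\nu$ such that $\langle\nu,f\rangle\geq f(0)$ for all $f\in\CC$. Its elements have barycenter $0$. By convexity in each entry, $\JJ$ contains the uniform law on $S_n$. For each $n$ take a countable dense subset of the set of elements of $\JJ$ with support $S_n$, and let $\Sigma$ be the union of these subsets. Then $\CC\subset\CC[\Sigma]$ by (M$_2$) and (M$_3$).

Let $g\in\CC[\Sigma]$, so that $g$ satisfies \eqref{jensen} for all lattice laws in $\JJ$. Let $\xi$ be a random matrix of law $\nu\in\JJ$ and let $h>0$. Round the entries of $\xi/h$ to neighboring integers, independently and without bias. The resulting law $\nu^h$ is in $\JJ$, by (M$_2$) and convexity in each entry. For large $n$, every strict convex combination of $\nu^h$ and of the uniform law on $S_n$ is a lattice law in $\JJ$. Hence $g$ satisfies \eqref{jensen} for $\nu^h$. Taking $B=hI$ and letting $h\to0$, we get
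\begin{equation}\label{allJ}
g(\zeta)\leq\langle\nu,g(\zeta+\cdot)\rangle\quad\hbox{for all }\nu\in\JJ\hbox{ and }\zeta\in\MM.
\end{equation}

Let $K\subset\MM$ be a closed ball and let $\zeta\in K$. The functional
$$
P(\psi):=\inf\{-f(\zeta):f\in\CC,\ f\leq-\psi\hbox{ on }K\}
$$
is sublinear on $C(K)$, and $\psi(\zeta)\leq P(\psi)\leq\max\psi$. By the Hahn--Banach theorem there is a linear functional $\sigma\leq P$ with $\langle\sigma,-g\rangle=P(-g)$. It is a probability measure, and $\langle\sigma,f\rangle\geq f(\zeta)$ for all $f\in\CC$. So its translate by $-\zeta$ is in $\JJ$, and \eqref{allJ} gives
$$
g(\zeta)\leq\langle\sigma,g\rangle=\sup\{f(\zeta):f\in\CC,\ f\leq g\hbox{ on }K\}.
$$
By compactness, $g$ is a uniform limit on $K$ of finite maxima of elements of $\CC$. As $K$ is arbitrary, $g\in\CC$.
\end{proof}

\subsection{Euclidean lower semicontinuity with varying integrands}
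Fix a Morrey cone $\CC$ and a dense sequence $\{g_i\}$ in $\CC$. For an integer $\Lambda\geq2$, let $\FF_\Lambda$ consist of:
\begin{itemize}
\item[(F$_1$)] all $f\in\CC$ such that $\Lambda^{-1}|\xi|^p\leq f(\xi)\leq\Lambda(1+|\xi|^p)$ for some $p\in[1+\frac1\Lambda,\Lambda]$;
\item[(F$_2$)] the functions equal to $g_i-\min_{|\xi|\leq r}g_i$ on $\{|\xi|\leq r\}$ and to $\infty$ elsewhere, with $i,r\in\{1,\dots,\Lambda\}$.
\end{itemize}
We say that $f_j\to f$ in $\FF_\Lambda$ if either $f_j=f$ is of type (F$_2$) for all $j$, or the $f_j$ are of type (F$_1$), with exponents $p_j\to p$, and $f_j\to f$ in $C(\MM)$. Every sequence in $\FF_\Lambda$ has a convergent subsequence. If $\CC=\CC[\Sigma]$, every $f\in\FF_\Lambda$ satisfies \eqref{jensen}.

\begin{lemma}\label{euclid}
Let $O\subset\RR^N$ be bounded, open and convex, let $v_j:O\to\RR^m$ be Lipschitz with $v_j\to v$ in $L^1$, and let $f_j\to f$ in $\FF_\Lambda$. If $e:=\liminf_j\int_Of_j(\nabla v_j)dx<\infty$, then $v\in W^{1,1}$ and $\int_Of(\nabla v)dx\leq e$.
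\end{lemma}

\begin{proof}
For (F$_2$) this is Morrey's theorem. For (F$_1$), a subsequence attaining $e$ is bounded in $W^{1,1+1/\Lambda}$ and generates a gradient Young measure $\{\sigma_x\}$ with barycenter $\nabla v$ and $\int_O\langle\sigma_x,f\rangle dx\leq e$. In particular its $p$-th moment is finite. A gradient Young measure with finite $p$-th moment is generated by a bounded sequence in $W^{1,p}$ (see \cite{Kr}). It therefore satisfies Jensen's inequality for nonnegative quasiconvex functions of $p$-growth (see \cite{KP}). So $f(\nabla v(x))\leq\langle\sigma_x,f\rangle$ a.e.
\end{proof}

\subsection{Two facts on PI spaces}
The first one follows from the pointwise estimate \cite[Theorem 3.2]{HK} and McShane's extension theorem. We write $M$ for the maximal operator.

\begin{lemma}\label{truncation}
Let $X$ be a $q$-PI space, let $u\in\Lip(X;\RR^m)$ and let $\lambda>0$. There is $u^\lambda$ with $\|u^\lambda\|_\infty+\Lip(u^\lambda)\leq C\lambda$ such that $u^\lambda=u$ on $\{|u|+(M|\nabla u|^q)^{1/q}\leq\lambda\}$.
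\end{lemma}

The second one will be used to recognize Cheeger's structure in our examples.

\begin{lemma}\label{recognition}
Let $\mu$ be doubling, let $\Pi:X\to\TT$ be Lipschitz, let $\cA\subset\Lip(X)$ and let $D:\cA\to L^\infty_\mu(X;\RR^N)$. Assume that:
\begin{itemize}
\item[(i)] $\lip(b\cdot\Pi)\geq|b|/C$ everywhere, for all $b\in\RR^N$ (in local coordinates on $\TT$);
\item[(ii)] for $f\in\cA$ and a.e.\ $z$, $f(z')=f(z)+Df(z)\cdot(\Pi z'-\Pi z)+o(d(z,z'))$;
\item[(iii)] $\inf_c\int_{Q_r(z)}|f-c|d\mu\leq Cr\int_{Q_{Cr}(z)}|Df|d\mu$ for all $f\in\cA$, $z\in X$ and $r>0$;
\item[(iv)] for every $f\in\Lip(X)$ there are $f_j\in\cA$ with $f_j\wsto f$ and $\limsup_j|Df_j|\leq C\,\lip_af$ a.e.
\end{itemize}
Then $X$ is a $1$-PI space, the local coordinates of $\Pi$ are Cheeger charts, and Cheeger's differential in these charts extends $D$. Moreover, $d$ is bi-Lipschitz equivalent to a geodesic distance.
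\end{lemma}

\begin{proof}
By (i) and (ii), $|Df|\leq C\,\Lip(f)$ on $\cA$. So (iv) and Fatou's lemma extend (iii) to all Lipschitz $f$, with $\lip_af$ in place of $|Df|$. On a complete space this implies the inequality for upper gradients, because Lipschitz functions with their $\lip_a$ are dense in energy, also for $p=1$ (see \cite[Theorem 1.1]{EB}).

Let ${\rm d}$ denote Cheeger's differential. By (i) the ${\rm d}\Pi_i$ are a.e.\ linearly independent, and by (ii) ${\rm d}f=\sum_iD_if\,{\rm d}\Pi_i$ for $f\in\cA$. Since ${\rm d}$ is weakly$^*$ continuous, (iv) shows that ${\rm d}f$ is a.e.\ in the span of the ${\rm d}\Pi_i$ for every Lipschitz $f$. This proves the assertion on charts. Finally, the length distance of a complete PI space is comparable to its distance (see \cite[Theorem 17.1]{Ch}).
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{structure}}
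We use the standard properties of Young measures (see \cite{Va}).

\subsection*{Step 1. Definition of the cones}
For an integer $R\geq1$, let $\YY_R$ be the set of Young measures $\nu=\{\nu_x\}$ generated by sequences $\{\nabla w_j\}$ with $w_j\wsto0$ and $\Lip(w_j)\leq R$. By (D$_1$), the $\nu_x$ are supported in a fixed ball $K_R\subset\MM$ and have barycenter $0$. As a set of measures on $X\times K_R$, $\YY_R$ is separable and metrizable. Choose a countable dense subset $\DD_R$ containing the constant field $\delta_0$, and put $\DD:=\bigcup_R\DD_R$. Let $Y_R(x)$ be the closed convex hull of $\{\nu_x:\nu\in\DD_R\}$.

For $g\in C(K_R)$ set $h_g(x):=\inf_{\nu\in\DD_R}\langle\nu_x,g\rangle$. By the Hahn--Banach theorem and the separability of $C(K_R)$, a measurable field $\sigma$ of probability measures on $K_R$ satisfies $\sigma_x\in Y_R(x)$ a.e.\ as soon as
\begin{equation}\label{criterion}
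\int_X\chi\langle\sigma_x,g\rangle d\mu\geq\int_X\chi h_gd\mu\quad\hbox{for all }g\in C(K_R)\hbox{ and }0\leq\chi\in C(X).
\end{equation}
Since \eqref{criterion} is a closed condition,
\begin{equation}\label{selection}
\nu\in\YY_R\quad\hbox{implies}\quad\nu_x\in Y_R(x)\hbox{ for a.e.\ }x.
\end{equation}
In particular $Y_R(x)$ does not depend on the choice of $\DD_R$, up to a null set. We define $\CC_x$ as the set of all $f\in C(\MM)$ such that
\begin{equation}\label{defCx}
f(\zeta)\leq\langle\nu_x,f(\zeta+\cdot)\rangle\quad\hbox{for all }\zeta\in\MM\hbox{ and }\nu\in\DD.
\end{equation}
This inequality extends to all measures in $\bigcup_RY_R(x)$, even if $f$ is only upper semicontinuous and locally bounded.

Property (M$_1$) and the invariance under translations are immediate. If $w_j$ generates $\nu$, then $Bw_j$ generates the image of $\nu$ by $\xi\mapsto B\xi$. Using \eqref{selection} for rational $B$, and then continuity in $B$, we obtain (M$_2$) for a.e.\ $x$.

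Property (M$_3$) follows from a stronger claim: \emph{for a.e.\ $x$, every locally bounded upper semicontinuous $f$ satisfying \eqref{defCx} is continuous and quasiconvex.} Let $\varphi$ be one of the maps in (D$_3$), let $\psi\in C^\infty(\TT;\RR^m)$, and put $w_j^a:=j^{-1}\psi(j\varphi+a)$ for $a\in\TT$. Then $\Lip(w_j^a)\leq R$ for some $R$, and \eqref{selection} gives
$$
\liminf_{j\to\infty}\int_X\chi\,g\big(\nabla\psi(j\varphi+a)\nabla\varphi\big)d\mu\geq\int_X\chi h_gd\mu.
$$
Integrating in $a$ and using Fatou's lemma, we see that \eqref{criterion} holds when $\sigma_x$ is the law of $a\mapsto\nabla\psi(a)\nabla\varphi(x)$. So for a.e.\ $x$ there is an invertible matrix $G$ such that every $f$ as in the claim satisfies
$$
f(\zeta)\leq\int_\TT f(\zeta+\nabla\psi(a)G)da
$$
for all $\zeta$ and all $\psi$ in a countable $C^1$-dense set. By upper semicontinuity this holds for all smooth $\psi$. Smoothed sawtooth functions of one coordinate show that $\xi\mapsto f(\xi G)$ is convex in each entry, hence continuous. It is then quasiconvex, and so is $f$.

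\subsection*{Step 2. Adding oscillations}
Let $G_x(\xi)$ be jointly measurable, upper semicontinuous in $\xi$, and bounded on bounded sets uniformly in $x$. The function
$$
TG_x(\zeta):=\inf_{\nu\in\DD}\langle\nu_x,G_x(\zeta+\cdot)\rangle\leq G_x(\zeta)
$$
has the same properties. We claim that for $u\in\Lip(X;\RR^m)$ and $\eta>0$ there are $u_j\wsto u$ with
\begin{equation}\label{onestep}
\limsup_{j\to\infty}\int_XG_x(\nabla u_j)d\mu\leq\int_XTG_x(\nabla u)d\mu+\eta.
\end{equation}
Choose $\nu^1,\dots,\nu^n\in\DD$ and a Borel partition $E_1,\dots,E_n$ of $X$ such that
$$
\sum_i\int_{E_i}\langle\nu^i_x,G_x(\nabla u+\cdot)\rangle d\mu\leq\int_XTG_x(\nabla u)d\mu+\frac\eta2.
$$
Let $\{\nabla w^i_j\}_j$ generate $\nu^i$. Take compact sets $K_i\subset E_i$ and Lipschitz functions $0\leq\chi_i\leq1$ with disjoint supports and $\chi_i=1$ on $K_i$. Put $u_j:=u+\sum_i\chi_iw^i_j$. Then $\nabla u_j=\nabla u+\nabla w_j^i$ a.e.\ on $K_i$, and $\limsup_j\|\nabla u_j\|_\infty$ is bounded independently of the $K_i$. Hence \eqref{onestep} holds if $\mu(X\setminus\bigcup_iK_i)$ is small enough.

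\subsection*{Step 3. Proof of (a) and (b)}
Sufficiency in (a) follows by applying \eqref{selection} to the Young measures generated by subsequences of $\{\nabla(u_j-u)\}$. Conversely, if $\{L_x\}$ is lower semicontinuous, then \eqref{onestep} gives $TL_x(\nabla u)=L_x(\nabla u)$ a.e., for every Lipschitz $u$. Take $u=\zeta\varphi$ with $\zeta$ rational and $\varphi$ as in (D$_3$). For a.e.\ $x$, the function $L_x$ then satisfies \eqref{defCx} at a dense set of matrices, and so $L_x\in\CC_x$.

Assume \eqref{growth}. The iterates $T^iL_x$ decrease to an upper semicontinuous function $f_x\geq0$ which satisfies \eqref{defCx}. By Step 1, $f_x\in\CC_x$. Every element of $\CC_x$ below $L_x$ is below all the $T^iL_x$. Hence $f_x=\CC_xL_x$, and this function satisfies \eqref{growth}. The functional $\overline E(\cdot;A)$ is lower semicontinuous in $L^p_\mu$. So \eqref{onestep}, applied to $1_AT^iL$, gives by induction $\overline E(u;A)\leq\int_AT^iL_x(\nabla u)d\mu$ for all $i$ and all Lipschitz $u$. This proves \eqref{upper} for Lipschitz maps, and the general case follows by density.

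\subsection*{Step 4. Proof of (c)}
The following reduction will also be used in \S4.2.

\begin{lemma}\label{reduction}
Assume \eqref{growth} and put $f_x:=\CC_xL_x$. Let $\cA\subset\Lip(X;\RR^m)$ be a dense linear subspace of $W^{1,p}_\mu(X;\RR^m)$. If $u\mapsto\int_Xf_x(\nabla u)d\mu$ is lower semicontinuous on $\cA$ for the $L^p_\mu$ convergence, then equality holds in \eqref{upper}.
\end{lemma}

\begin{proof}
Take $u_j\in\cA$ with $u_j\to u$ in $L^p_\mu$ and $\int_XL_x(\nabla u_j)d\mu\to\overline E(u;X)$, and $v_j\in\cA$ with $v_j\to u$ in $W^{1,p}_\mu$. For fixed $i$ we have $u_j-v_j+v_i\to v_i$ in $L^p_\mu$. Convexity in each entry gives $|f_x(\xi)-f_x(\zeta)|\leq C(1+|\xi|+|\zeta|)^{p-1}|\xi-\zeta|$, whence
$$
\int_Xf_x(\nabla v_i)d\mu\leq\overline E(u;X)+C\|\nabla v_i-\nabla u\|_p.
$$
Letting $i\to\infty$ settles the case $A=X$. The set function $\overline E(u;\cdot)$ is subadditive on open sets, by \cite[\S4.3]{AM1}. So, for a compact set $K\subset A$, \eqref{upper} yields
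$$
\int_Xf_x(\nabla u)d\mu=\overline E(u;X)\leq\overline E(u;A)+\int_{X\setminus K}f_x(\nabla u)d\mu.
$$
It remains to let $K$ increase to $A$.
\end{proof}

Let $X$ be $p$-PI. By \cite{KZ} it is $q$-PI for some $q<p$. Let $u_j,u$ be Lipschitz, with $u_j\to u$ in $L^p_\mu$ and $\int_Xf_x(\nabla u_j)d\mu\to e<\infty$. The functions $h_j:=|u_j|+(M|\nabla u_j|^q)^{1/q}$ are bounded in $L^p_\mu$. Along a subsequence, their distributions converge to a measure with finite $p$-th moment. Hence $\omega(\lambda):=\limsup_j\mu(h_j>\lambda)$ satisfies $\lambda^p\omega(\lambda)\to0$ as $\lambda\to\infty$.

Fix $\lambda\geq1$. A further subsequence of the truncations $u_j^\lambda$ of Lemma \ref{truncation} satisfies $u^\lambda_j\wsto v^\lambda$, and $\mu(v^\lambda\neq u)\leq\omega(\lambda)$. By (a),
$$
e\geq\liminf_{j\to\infty}\int_Xf_x(\nabla u_j^\lambda)d\mu-C\lambda^p\omega(\lambda)\geq\int_{\{v^\lambda=u\}}f_x(\nabla u)d\mu-C\lambda^p\omega(\lambda).
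$$
We let $\lambda\to\infty$ and apply Lemma \ref{reduction}. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{realization}}
Write $\CC=\CC[\Sigma]$ with $\Sigma$ countable. To each $\nu\in\Sigma$ we attach a complex over $\TT$, called a layer, which carries a small function whose gradient has law close to $\nu$. A fine layer looks like the thin slab $\TT\times]0,\eps[^m$, on which the energy density becomes $\sum_\xi\nu(\xi)f(\nabla_xU+\nabla_yU\,\xi)$. By \eqref{jensen} this is at least $f(\nabla_xU)$, so the layer does not lower the energies in $\CC$. The space $X$ will be a fiber product of infinitely many layers.

\subsection*{Step 1. Layers}
Let $\nu$ be a lattice law with support $S_n$, let $\delta<\eps\leq\frac14$ be powers of $2$, and let $H:=\eps/\delta$. In this step and the next, constants may depend on $m$, $N$ and $\nu$, but not on $\eps$ and $\delta$.

Consider the cubical grid of $\TT$ with vertices $\delta(\ZZ+\frac12)^N$. A \emph{cell} is an affine map $\ell:F\to[0,\eps[^m$, defined on a closed face $F$ of the grid of any dimension, with values in $\delta\ZZ^m$ at the vertices and partial derivatives in $[-n,n]^m$. Take one copy of $F$ for each cell $\ell$. For each face $F'\subset F$, identify the copy of $F'$ attached to $\ell|_{F'}$ with the corresponding face of this copy of $F$. The resulting finite complex is the \emph{layer} $Z=Z(\nu,\eps,\delta)$. It has a projection $\Pi:Z\to\TT$, a path distance $d_Z$, and a \emph{height} $w:Z\to\RR^m$ equal to $\ell$ on the cell $\ell$. We have $|w|\leq C\eps$ and $\Lip(w)\leq C$.

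An $N$-dimensional cell has a \emph{slope} $\xi=\nabla\ell\in S_n$. We give it the \emph{weight} $\nu(\xi)/\mathcal N$, where $\mathcal N$ is such that the weights over a grid cube add up to $1$. The measure of $Z$ is, on each such cell, the weight times the Lebesgue measure. The number of cells of slope $\xi$ over a grid cube is the same for all cubes. It is at most $H^m$, equals $H^m$ if $\xi=0$, and is $H^m(1+o(1))$ as $H\to\infty$. Thus all weights are $\approx H^{-m}$, and $\mathcal N/H^m\to1$.

A continuous map on a union of grid cubes whose restriction to each cube is a cell defines a section of $\Pi$. Such a section, or its restriction to a box, is called a \emph{sheet}. The constant maps give \emph{horizontal} sheets, defined on all of $\TT$. We write the vertices of $Z$ as $v=(a,y)$, with $a=\Pi v$ and $y=w(v)$. If $|b|_\infty\leq1$, two vertices $(a,y)$ and $(a,y+\delta b)$ are joined by two edges through $(a\pm\delta e_1,y)$, for either sign. It follows that
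\begin{equation}\label{thin}
d_\TT(\Pi q,\Pi q')\leq d_Z(q,q')\leq d_\TT(\Pi q,\Pi q')+2\eps.
\end{equation}

\begin{lemma}\label{fan}
Let $R\subset\TT$ be a closed box such that every grid hyperplane meeting $R$ passes through its center $x^*$. Then each component of $\Pi^{-1}(R)$ is a union of at most $C$ sheets over $R$ having a common point. Any two of them are joined by a chain of such sheets in which consecutive ones agree over a half of $R$.
\end{lemma}

\begin{proof}
Let $F$ be the smallest face containing $x^*$, let $P$ be the projection onto $F$, and let $I$ be the set of directions normal to $F$. Every face meeting $R$ contains $F$. So a component is determined by the common restriction $\ell^*$ of its cells to $F$. An $N$-dimensional cell which extends $\ell^*$ has the form
$$
\ell^*(Px)+\sum_{i\in I}b_i\big(\sigma_i(x_i-x_i^*)\big)^+,\qquad\sigma_i=\pm1.
$$
The same formula defines a sheet over all of $R$. Deleting the terms of the sum one at a time gives a chain of sheets ending with $\ell^*\circ P$.
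\end{proof}

For a finite union $W$ of cubes in a complex, let $\cA(W)$ be the space of continuous functions on $W$ which are Lipschitz on each cube. Let $P(W)\in]0,\infty]$ be the best constant in
$$
\inf_{c\in\RR}\int_W|u-c|d\mu\leq P(W)\int_W|\nabla u|d\mu,\qquad u\in\cA(W).
$$
Comparing the optimal constants $c$ on the overlaps, one sees that
\begin{equation}\label{glue}
P(W)\leq C(s,\kappa)\max_iP(W_i)\quad\hbox{if }W=\bigcup_{i=1}^sW_i\hbox{ and }\mu(W_i\cap W_{i+1})\geq\kappa\mu(W).
\end{equation}

For a vertex $v=(a,y)$, let $\St(v)$ be the component of $\Pi^{-1}(a+[-\frac\delta2,\frac\delta2]^N)$ containing $v$. These \emph{stars} tile $Z$ and have measure $\approx\delta^{N+m}\eps^{-m}$. If $v$ and $v'=(a+\delta e_i,y')$ are joined by an edge, then
\begin{equation}\label{stars}
P(\St(v))\leq C\delta\quad\hbox{and}\quad P(\St(v)\cup\St(v'))\leq C\delta.
\end{equation}
The first bound follows from Lemma \ref{fan} and \eqref{glue}. For the second, use in addition the sheet which equals $y$ for $x_i\leq a_i$, equals $y'$ for $x_i\geq a_i+\delta$, and is affine in between.

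Let $R\subset\TT$ be a closed box with vertices in $\delta\ZZ^N$ and sides at least $2\delta$. Let $J\subset[0,\eps[^m$ be a half-open box with vertices in $\delta\ZZ^m$. We denote by $Z(R,J)$ the union of the stars of the vertices in $R\times J$. For $u\in\cA(Z(R,J))$, let $\tilde u$ be the function on $R\times J$ which is equal, on $(a+[-\frac\delta2,\frac\delta2]^N)\times(y+[0,\delta[^m)$, to the mean of $u$ over $\St(a,y)$. Neighboring vertices of $R\times J$ are joined by at most two edges within $Z(R,J)$. So \eqref{stars} bounds the jumps of $\tilde u$, and its total variation satisfies
\begin{equation}\label{BV}
\eps^{-m}|D\tilde u|\big({\rm int}(R\times J)\big)\leq C\int_{Z(R,J)}|\nabla u|d\mu.
\end{equation}
With \eqref{stars} and the Poincar\'e inequality in the box $R\times J$, this gives
\begin{equation}\label{block}
P(Z(R,J))\leq C\,{\rm diam}(R\times J),\qquad\mu(Z(R,J))\approx\eps^{-m}|R||J|.
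\end{equation}

\subsection*{Step 2. The effect of one layer}
Let $Y$ be the fiber product over $\TT$ of finitely many layers, and let $\delta'$ be their smallest mesh. (If there is none, $Y=\TT$ and $\delta'=\frac12$.) Then $Y$ is a finite union of copies of cubes of the grid $\frac{\delta'}2\ZZ^N$, which we call the \emph{cubes of $Y$}. It has a probability measure $\mu$, given on each cube by the product of the weights times the Lebesgue measure. For a union $W$ of cubes of $Y$, put $W_\delta:=W\times_\TT Z(\nu,\eps,\delta)$. The projection $W_\delta\to W$ preserves the measure, and we regard functions on $W$ as functions on $W_\delta$.

\begin{lemma}\label{key}
Let $Y$, $\nu\in\Sigma$, $\Lambda\geq2$ and $\eta>0$ be given. If $\eps$ is small enough, and then $\delta$ is small enough, the following hold.
\begin{itemize}
\item[(i)] For all $f\in\FF_\Lambda$ and $u\in\cA(Y_\delta)^m$ with $\int_{Y_\delta}(|u|+f(\nabla u))d\mu\leq\Lambda$, there is $v\in\cA(Y)^m$ such that
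$$
\|u-v\|_{L^1(Y_\delta)}\leq\eta\quad\hbox{and}\quad\int_Yf(\nabla v)d\mu\leq\int_{Y_\delta}f(\nabla u)d\mu+\eta.
$$
\item[(ii)] $P(W_\delta)\leq(1+\eta)P(W)$ for every union $W$ of cubes of $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Compactness.} Fix $\eps$, and equip $I:=]0,\eps[^m$ with the normalized Lebesgue measure $dy$. Let $\delta\to0$ along a sequence, and let $u_\delta\in\cA(W_\delta)$ have $\|u_\delta\|_1+\|\nabla u_\delta\|_1$ bounded. Apply \eqref{BV} over each cube of $W$. Up to a subsequence, $\tilde u_\delta\to U$ in $L^1(W\times I)$. With $\overline U:=\int_IUdy$, the Poincar\'e inequality in $I$ gives
\begin{equation}\label{flat}
\|U-\overline U\|_{L^1(W\times I)}\leq C\eps\limsup_{\delta\to0}\|\nabla u_\delta\|_1.
\end{equation}
By \eqref{stars} we also have
\begin{equation}\label{compare}
\limsup_{\delta\to0}\|u_\delta-V\|_{L^1(W_\delta)}\leq C\|U-V\|_{L^1(W\times I)}\quad\hbox{for all }V\in L^1(W).
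\end{equation}

For $\xi\in S_n$ set $u^\xi_\delta(z,y):=u_\delta(z,q)$, where $q$ is the point over $\Pi z$, in a cell of slope $\xi$, such that $y\in w(q)+[0,\delta[^m$. This is defined when ${\rm dist}(y,\partial I)>C\delta$, and for all $y$ if $\xi=0$. The point $q$ lies in the star of a vertex within $C\delta$ of $(\Pi z,y)$. So \eqref{stars} shows that
\begin{equation}\label{types}
u_\delta^\xi\to U\hbox{ in }L^1(W\times I')\quad\hbox{for all }\xi\in S_n\hbox{ and all open cubes }I'\Subset I.
\end{equation}
Finally, let $x$ be the coordinates on a cube of $W$. The heights over $x$ of the cells of slope $\xi$ lie in $\xi(x-a)+\delta\ZZ^m$, where $a$ is any grid vertex. Hence, for fixed $c\in\RR^m$, the map $x\mapsto u_\delta^\xi(x,\xi x+c)$ is the restriction of $u_\delta$ to a single sheet of constant slope $\xi$.

\smallskip
\emph{Proof of} (i). Suppose that, for a given $\eps$, (i) fails for some $f_\delta$ and $u_\delta$ along a sequence $\delta\to0$. We may assume that $f_\delta\to f$ in $\FF_\Lambda$, that $\int f_\delta(\nabla u_\delta)d\mu\to e\leq\Lambda$, and that the preceding discussion applies with $W=Y$.

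Fix a cube of $Y$, a slope $\xi$ and $I'\Subset I$. By \eqref{types}, along a subsequence and for a.e.\ $c$, the maps $u_\delta^\xi(x,\xi x+c)$ converge in $L^1$ to $U(x,\xi x+c)$ on the convex set $\{x:\xi x+c\in I'\}$. We apply Lemma \ref{euclid} for each such $c$, then Fatou's lemma in $c$. We sum over the cubes and the slopes, use $\mathcal N/H^m\to1$, and let $I'$ increase to $I$. We find that the distributions $\nabla_xU+\nabla_yU\,\xi$ are integrable functions over each cube, and that
$$
e\geq\int_I\int_Y\sum_{\xi\in S_n}\nu(\xi)f(\nabla_xU+\nabla_yU\,\xi)\,d\mu\,dy.
$$
Since $S_n$ contains $0$ and spans $\MM$, both $\nabla_xU$ and the $m\times m$ matrix $\nabla_yU$ are functions. By \eqref{jensen},
\begin{equation}\label{slab}
e\geq\int_I\int_Yf(\nabla_xU)\,d\mu\,dy.
\end{equation}
By \eqref{flat} and \eqref{slab}, for a set of $y$ of positive measure the slice $V:=U(\cdot,y)$ satisfies
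\begin{equation}\label{slice}
\int_Yf(\nabla V)d\mu+\eps^{-1/2}\|U-V\|_{L^1(Y\times I)}\leq e+C_\Lambda\eps^{1/2}.
\end{equation}
By Fatou's lemma we can choose $y$ so that, along a further subsequence, the maps $u^0_\delta(\cdot,y)$ converge to $V$ in $L^1(Y)$ and have bounded $f_\delta$-energy. These maps belong to $\cA(Y)^m$, because horizontal sheets are defined on all of $\TT$.

We claim that, along a subsequence, there are $v_\delta\in\cA(Y)^m$ with
\begin{equation}\label{recover}
v_\delta\to V\hbox{ in }L^1(Y)\quad\hbox{and}\quad\limsup_{\delta\to0}\int_Yf_\delta(\nabla v_\delta)d\mu\leq\int_Yf(\nabla V)d\mu.
\end{equation}
For type (F$_2$), the $u^0_\delta(\cdot,y)$ are equi-Lipschitz on each cube, so $V\in\cA(Y)^m$ and we take $v_\delta=V$. For type (F$_1$), let $\mathcal W^q$ be the closure of $\cA(Y)^m$ for the $W^{1,q}$ norms of the cubes; it is weakly closed. We may assume that one of two cases occurs.
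\begin{itemize}
\item If $p_\delta\geq p$ for all $\delta$, then $V\in\mathcal W^p$. We approximate $V$ in $\mathcal W^p$ by maps $v\in\cA(Y)^m$. For each of them $\int f_\delta(\nabla v)\to\int f(\nabla v)$, and a diagonal argument gives \eqref{recover}.
\item If $p_\delta<p$ for all $\delta$, then $V\in\mathcal W^q$ for all $q<p$. Since $\nabla V\in L^p$, dominated convergence gives $\int f_\delta(\nabla V)\to\int f(\nabla V)$. We take $v_\delta$ close enough to $V$ in $\mathcal W^{p_\delta}$.
\end{itemize}
From \eqref{compare}, \eqref{slice} and \eqref{recover},
$$
\limsup_{\delta\to0}\|u_\delta-v_\delta\|_1\leq C'_\Lambda\eps^{1/2}\quad\hbox{and}\quad\limsup_{\delta\to0}\int_Yf_\delta(\nabla v_\delta)d\mu\leq e+C'_\Lambda\eps^{1/2},
$$
with $C'_\Lambda$ independent of $\eps$. This is a contradiction if $C'_\Lambda\eps^{1/2}<\eta$.

\smallskip
\emph{Proof of} (ii). There are finitely many sets $W$. So it suffices to show that, if $P(W)<\infty$, then $\limsup_{\delta\to0}P(W_\delta)\leq P(W)+C\eps$. Let $u_\delta\in\cA(W_\delta)$ satisfy $\inf_c\|u_\delta-c\|_1=\|u_\delta\|_1=1$ and $\|\nabla u_\delta\|_1\leq t$. We must prove that $1\leq(P(W)+C\eps)t$.

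Take $\rho\in C_c^\infty(I)$ with $0\leq\rho\leq1$, and set
$$
g_\delta(z):=\sum_{\xi\in S_n}\frac{\nu(\xi)}{\mathcal N}\sum_q\rho(w(q))\,u_\delta(z,q),
$$
where $q$ runs over the points above $\Pi z$ in the cells of slope $\xi$. For small $\delta$, a cell on which $\rho\circ w\not\equiv0$ extends with the same slope to all neighboring grid cubes. Thus $g_\delta$ is locally a sum over sheets of constant slope. Hence $g_\delta\in\cA(W)$ and
$$
\nabla g_\delta=\sum_{\xi,q}\frac{\nu(\xi)}{\mathcal N}\rho(w)\nabla u_\delta+\sum_{\xi,q}\frac{\nu(\xi)}{\mathcal N}u_\delta\,\xi^T\nabla\rho(w).
$$
The first sum has $L^1$ norm at most $t$. By \eqref{types}, the second converges in $L^1(W)$ to $\sum_\xi\nu(\xi)\xi^T\int_IU\nabla\rho\,dy$, which vanishes because $\nu$ has barycenter $0$. Likewise $g_\delta\to\int_I\rho Udy$. We apply the Poincar\'e inequality of $W$ to $g_\delta$, let $\delta\to0$, and let $\rho$ increase to $1$. This gives $\inf_c\|\overline U-c\|_1\leq P(W)t$. Now \eqref{flat} and \eqref{compare}, with $V=\overline U$, yield $1\leq P(W)t+C\eps t$.
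\end{proof}

\subsection*{Step 3. The space}
Let $\{\nu_k\}_{k\geq1}$ be a sequence in $\Sigma$ in which every element occurs infinitely often. Put $X_0:=\TT$ and $\delta_0:=\frac12$. Inductively, let
$$
Z_k:=Z(\nu_k,\eps_k,\delta_k)\quad\hbox{and}\quad X_k:=X_{k-1}\times_\TT Z_k,
$$
where $\eps_k$ and $\delta_k$ are given by Lemma \ref{key} with $Y=X_{k-1}$, $\Lambda=k+1$ and $\eta=2^{-k}\delta_{k-1}$. We also require that $\eps_k\leq\delta_{k-1}/16$, that $\delta_k\leq2^{-k}\eps_k$, and that $X_{k-1}$ have at most $\eps_k^{-1/k}$ cubes.

Let $X$ be the set of sequences $z=(z_k)$, $z_k\in Z_k$, whose terms all have the same projection $\Pi z\in\TT$. Let $\mu$ be the projective limit of the measures of the $X_k$, and let
$$
d(z,z'):=\sup_kd_{Z_k}(z_k,z_k').
$$
By \eqref{thin}, $d$ induces the product topology, so $X$ is compact. Also by \eqref{thin}, $X$ is covered by at most $\eps_k^{-N-1/k}$ sets of diameter at most $3\eps_k$. Since $\Pi$ is Lipschitz and onto, $X$ has Hausdorff dimension $N$.

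Let $r_k:X\to X$ replace each $z_l$, $l>k$, by the point over $\Pi z$ of the horizontal sheet of height $0$. Then $r_k$ is $1$-Lipschitz and $d(z,r_kz)\leq2\eps_{k+1}$. Let $\cA$ be the algebra of Lipschitz functions on $X$ which depend on finitely many $z_k$. It is contained in $\bigcup_k\cA(X_k)$, so its elements have a gradient, computed on the cubes. For every $f\in\Lip(X)$,
\begin{equation}\label{approx}
f\circ r_k\in\cA,\qquad f\circ r_k\wsto f,\qquad\limsup_{k\to\infty}|\nabla(f\circ r_k)|\leq C\,\lip_af\hbox{ a.e.}
\end{equation}

\subsection*{Step 4. Lower semicontinuity}
We prove that, for $f\in\bigcup_\Lambda\FF_\Lambda$ and $u_j,u\in\cA^m$ with $f(\nabla u)<\infty$ a.e.,
\begin{equation}\label{lsc}
u_j\to u\hbox{ in }L^1_\mu\quad\hbox{implies}\quad\int_Xf(\nabla u)d\mu\leq e:=\liminf_{j\to\infty}\int_Xf(\nabla u_j)d\mu.
\end{equation}
Assume $e<\infty$. Let $k$ be so large that $f\in\FF_k$, $u\in\cA(X_k)^m$ and $k\geq\|u\|_1+e+4$. Choose $j$ with $\|u_j-u\|_1\leq2^{-k}\delta_k$ and $\int f(\nabla u_j)d\mu\leq e+2^{-k}$. Using Lemma \ref{key}(i), we remove one at a time the layers of index larger than $k$ on which $u_j$ depends, starting with the last. The errors are summable, and we obtain $v_k\in\cA(X_k)^m$ with
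\begin{equation}\label{descent}
\|v_k-u\|_1\leq2^{1-k}\delta_k\quad\hbox{and}\quad\int_Xf(\nabla v_k)d\mu\leq e+2^{1-k}.
\end{equation}
For a cube $Q$ of $X_k$, let $\ell_Q$ be the affine map with the same mean as $u$ on $Q$ and whose gradient $\zeta_Q$ is the mean of $\nabla u$. As $u$ is defined on a fixed complex, $\sum_Q\int_Q|\nabla u-\zeta_Q|d\mu\to0$ when $k\to\infty$. By \eqref{descent} and the Poincar\'e inequality in a cube,
\begin{equation}\label{blowup}
\sum_Q\int_Q|v_k-\ell_Q|d\mu=o(\delta_k).
\end{equation}
The $\zeta_Q$ lie in a fixed compact set on which $f$ is finite and continuous. Given $\eta>0$, Lemma \ref{euclid} and rescaling thus provide $\tau>0$, independent of $k$ and $Q$, such that
$$
\int_Q|v_k-\ell_Q|d\mu\leq\tau\delta_k\mu(Q)\quad\hbox{implies}\quad\int_Qf(\nabla v_k)d\mu\geq(f(\zeta_Q)-\eta)\mu(Q).
$$
By \eqref{blowup}, the total measure of the remaining cubes tends to $0$. Summing and letting $k\to\infty$ gives $e\geq\int_Xf(\nabla u)d\mu-\eta$, which proves \eqref{lsc}.

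\subsection*{Step 5. The gradient}
Let $h_j\in\cA$ with $h_j\wsto0$, and let $G$ be the weak$^*$ limit of a subsequence of $\{\nabla h_j\}$. Take $\chi\in\cA$ and $u=\psi\circ\Pi$ with $\psi\in C^\infty(\TT)$. Applying \eqref{lsc} with $f=|\xi|^2$ to $(u+t\chi h_j)e_1$ gives $0\leq2t\int\chi\nabla u\cdot G\,d\mu+Ct^2$ for all $t\in\RR$. So the integral vanishes for all $\chi$ and $\psi$, and $G=0$.

Consequently, if $f\in\Lip(X)$ and $\cA\ni f_j\wsto f$, then $\nabla f_j$ converges weakly$^*$ to a limit $Df$ which depends only on $f$. Such sequences exist by \eqref{approx}. Property (D$_1$) follows by a diagonal argument, and (D$_2$) passes to the limit. The maps $\psi\circ\Pi$ with $\psi\in C^\infty(\TT;\RR^N)$ give (D$_3$). By Mazur's lemma, each Lipschitz $f$ is a limit, uniformly and in $W^{1,p}_\mu$, of elements of $\cA$ with Lipschitz constant at most $\Lip(f)$.

\subsection*{Step 6. Conclusion}
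Let $g_i$ be one of the functions fixed in \S3.2. By \eqref{lsc} for type (F$_2$), $\int_Xg_i(\nabla u)d\mu$ is lower semicontinuous along sequences $u_j\wsto u$ in $\cA^m$. For general Lipschitz maps we approximate $u$ and $u_j-u$ as in Step 5, and use the uniform continuity of $g_i$ on bounded sets. So $g_i$ is lower semicontinuous on $X$, and Theorem \ref{structure}(a) gives $\CC\subset\CC_x$ a.e.

Conversely, fix $\nu\in\Sigma$ and let $k\to\infty$ with $\nu_k=\nu$. The heights $w_k(z):=w(z_k)$ satisfy $w_k\wsto0$. The gradient $\nabla w_k$ is the slope of the cell of $z_k$. Under $\mu$ it is independent of the projection of $z$ to $X_{k-1}$, and its law tends to $\nu$. So $\{\nabla w_k\}$ generates the constant Young measure $\nu$. By \eqref{selection}, (M$_2$) and (M$_3$), we get $\CC_x\subset\CC[\Sigma]=\CC$ a.e.

If $L$ satisfies \eqref{growth}, then $\CC L$ is of type (F$_1$) for some $\Lambda$. Hence \eqref{formula} follows from \eqref{lsc} and Lemma \ref{reduction}.

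For $L=|\xi|^p$, \eqref{formula} shows that an element of $W^{1,p}_\mu$ is determined by its class in $L^p_\mu$. On the dense subspace $\cA$ we have $\lip f\leq C|Df|$ a.e., by Rademacher's theorem on the cubes. So $W^{1,p}_\mu$ embeds in the Sobolev space defined by upper gradients. By \eqref{approx}, $|Df|\leq C\,\lip_af$ for all Lipschitz $f$. The opposite embedding then follows from \cite[Theorem 1.1]{EB} and the reflexivity of $W^{1,p}_\mu$. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{PIlattice}}
Let $X$ be the space of \S4.2, with $\Sigma$ finite. The constants of Step 1 are now uniform in $k$. We verify the hypotheses of Lemma \ref{recognition}.

Condition (iv) is \eqref{approx}, and (ii) is Rademacher's theorem on the cubes. The point $r_kz$ lies in a copy of a cube of side $\delta_k/2$, and $d(z,r_kz)\leq\delta_k/8$. So for each $i$ there is $z'$ with $\Pi z'=\Pi z\pm\frac{\delta_k}4e_i$ and $d(z,z')\leq\delta_k$, which gives (i). It remains to prove the doubling property and (iii).

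\subsection*{Step 1. A model for the balls}
Call $r$ \emph{admissible} if it is a power of $2$ with $\delta_k\leq r\leq\delta_{k-1}/16$ for some $k\geq1$. The ratio of two consecutive admissible radii is at most $16$. Fix $z\in X$ and such a pair $(r,k)$, and put $x:=\Pi z$.

Call \emph{old} the grid hyperplanes of $Z_1,\dots,Z_{k-1}$. Those of $Z_l$ lie at the odd multiples of $\delta_l/2$. Hence each old hyperplane belongs to only one layer and lies at a multiple of $\delta_k$, and two parallel ones are at distance at least $\delta_{k-1}/2\geq8r$.

Define a box $R=\prod_iR_i$ as follows. If there is an old hyperplane $\{x'_i=t\}$ with $|t-x_i|\leq3r$, let $R_i:=[t-5r,t+5r]$. Otherwise let $R_i:=[t-2r,t+2r]$, where $t$ is a nearest point of $\delta_k\ZZ$ to $x_i$. Then $R\supset x+[-r,r]^N$, and all old hyperplanes meeting $R$ pass through its center. There are at most $N$ of them, so they belong to at most $N$ layers.

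For $l<k$, let $Z_l^R$ be the component containing $z_l$ of the part of $Z_l$ over $R$. It is part of a single cell, except for at most $N$ values of $l$, for which Lemma \ref{fan} applies. Let $(a,y)$ be a vertex of $Z_k$ whose star contains $z_k$. Let $J:=[0,\eps_k[^m\,\cap\,(y+[-C_0r,C_0r[^m)$, with $C_0$ a large integer. We put
$$
W:=Z_1^R\times_\TT\dots\times_\TT Z_{k-1}^R\times_\TT Z_k(R,J).
$$
This is a union of cubes of $X_k$. Let $W(z,r)$ be its preimage in $X$. Then
\begin{equation}\label{sandwich}
Q_r(z)\subset W(z,r)\subset Q_{Cr}(z).
\end{equation}
Indeed, a path of length less than $r$ starting at $z_l$ stays over $R$, and in $Z_k$ it changes the height by at most $Cr$. This gives the first inclusion. For the second, the sets $Z^R_l$ and $Z_k(R,J)$ have diameter at most $Cr$, and \eqref{thin} applies to the layers $l>k$.

\subsection*{Step 2. Doubling}
For each $l$, fix an $N$-dimensional cell of $Z_l$ containing $z_l$, and let $\theta_l$ be its weight. The weights in $Z_l^R$ are all equal to $\theta_l$, except for at most $N$ values of $l$, for which they are $\approx\theta_l$. By \eqref{block},
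$$
\mu(W(z,r))\approx\theta_1\cdots\theta_{k-1}\,r^N\min(1,r/\eps_k)^m.
$$
Since $\theta_k\approx(\delta_k/\eps_k)^m$ and $\eps_{k+1}\leq\delta_k/16$, the right-hand side changes by a bounded factor between consecutive admissible radii, including from $\delta_k$ to $\delta_k/16$. By \eqref{sandwich}, $\mu$ is doubling for small radii, hence for all radii by compactness.

\subsection*{Step 3. The Poincar\'e inequality}
By Lemma \ref{fan}, $W$ is a union of at most $C$ copies of $Z_k(R,J)$, one for each choice of sheets in the $Z_l^R$. On each copy the measure is comparable to $\theta_1\cdots\theta_{k-1}$ times that of $Z_k$. The copies can be arranged in a chain of bounded length in which consecutive ones agree over a half of $R$. So \eqref{glue} and \eqref{block} give $P(W)\leq Cr$.

By Lemma \ref{key}(ii), the preimage of $W$ in any $X_l$, $l>k$, has Poincar\'e constant at most $\prod_{i\geq1}(1+2^{-i})P(W)$. Therefore
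$$
\inf_c\int_{W(z,r)}|f-c|d\mu\leq Cr\int_{W(z,r)}|Df|d\mu\quad\hbox{for all }f\in\cA.
$$
With \eqref{sandwich} this proves (iii) for $r\leq\delta_0/16$. For larger radii we use the same argument with $W=X_0$.

By Lemma \ref{recognition}, $X$ is $1$-PI. Its Cheeger differential and $D$ agree on $\cA$ and are weakly$^*$ continuous, so they are equal. Passing to the equivalent geodesic distance affects none of the conclusions. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{PIconvex}}
Let $X:=\TT\times\TT$, with points $z=(x,y)$, projection $\Pi z:=x$ and Lebesgue measure $\mu$. Here constants depend only on $N$. We shall choose powers of two $n_0<n_1<\cdots$, with $n_0$ a large constant, and phases $\theta^k\in C^\infty(X;\RR^N)$. For $1\leq i\leq N$ and $k\geq0$, set
$$
a_i^k(z):=\sum_{l=1}^k2^{-l}\sum_{s=1}^N\cos\big(2\pi n_lx_s+\theta_i^l(z)\big),\qquad V_i^k:=\partial_{x_i}+a_i^k\partial_{y_i}.
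$$
Let $a_i$ and $V_i$ be the limits as $k\to\infty$, so that $|a_i-a_i^k|\leq N2^{-k}$. The gradient will be $V=(V_1,\dots,V_N)$. We write $|Vf|:=\sum_i|V_if|$, and similarly for $V^kf$ and $\partial_yf$.

Each $\theta^k$ depends only on earlier choices, and $n_k$ is chosen after it. In Steps 1 and 2 we show that $X$ is $1$-PI for any such rule, provided that the $n_k$ grow fast enough. The rule is specified in Step 3.

\subsection*{Step 1. The effect of one oscillation}
Let $\Omega$ be $X$ or an open parallelepiped in $X$. For $t>0$, let $P_k(\Omega,t)\in]0,\infty[$ be the best constant in
$$
\inf_c\int_\Omega|f-c|d\mu\leq P_k(\Omega,t)\int_\Omega\big(|V^kf|+t|\partial_yf|\big)d\mu,\qquad f\in W^{1,1}(\Omega).
$$
This inequality extends to $BV(\Omega)$, by strict approximation and Reshetnyak's continuity theorem.

\begin{lemma}\label{oscillation}
Fix $a^{k-1}$, $\theta^k$, $\Omega$ and $t,t'>0$. Then
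$$
\limsup_{n_k\to\infty}P_k(\Omega,t')\leq(1+2^{k+1}t)P_{k-1}(\Omega,t).
$$
\end{lemma}

\begin{proof}
Let $n=n_k\to\infty$, and let $f_n$ satisfy $\inf_c\|f_n-c\|_1=\|f_n\|_1=1$ and $\|V^kf_n\|_1+t'\|\partial_yf_n\|_1\leq e$. The $f_n$ are bounded in $W^{1,1}(\Omega)$, so we may assume that $f_n\to f\in BV(\Omega)$ in $L^1$.

Fix $i$ and, using $N\geq2$, an index $s\neq i$. Let $b_n$ be either $1$ or $2\cos(2\pi nx_s+\theta_i^k)$. For $\chi\in C_c^\infty(\Omega)$,
$$
\int_\Omega\chi b_nV_i^kf_n\,d\mu=-\int_\Omega f_n\big[\partial_{x_i}(\chi b_n)+\partial_{y_i}(\chi b_na_i^k)\big]d\mu.
$$
No derivative in the bracket falls on a fast variable, so the bracket is uniformly bounded. The weak$^*$ limit of $(b_n,b_na_i^k)$ is $(1,a_i^{k-1})$ in the first case and $(0,2^{-k})$ in the second. Hence $b_nV_i^kf_n$ converges in distributions to $V_i^{k-1}f$ in the first case and to $2^{-k}\partial_{y_i}f$ in the second. It follows that $|V^{k-1}f|(\Omega)\leq e$ and $|\partial_yf|(\Omega)\leq2^{k+1}e$. Thus $1=\inf_c\|f-c\|_1\leq P_{k-1}(\Omega,t)(1+2^{k+1}t)e$.
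\end{proof}

\subsection*{Step 2. The frequencies and the distance}
Let $\omega(r):=2^{-k}$ for $1/n_{k+1}<r\leq1/n_k$, and $\omega(r):=1$ for $r>1/n_0$. Then $\omega$ is nondecreasing and $\omega(2r)\leq2\omega(r)$. Consider the parallelepipeds
\begin{align*}
\Omega(z,r)&:=z+\{(h,h'):|h_i|<r,\ |h_i'-a_i(z)h_i|<r\omega(r)\hbox{ for all }i\},\\
\Omega^k(z,r)&:=z+\{(h,h'):|h_i|<r,\ |h_i'-a^k_i(z)h_i|<2^{-k}r\hbox{ for all }i\}.
\end{align*}
Our first requirement is that $n_k$ be so large that the euclidean Lipschitz constant of $a^k$ is at most $C2^{-k}n_k$. Then
\begin{equation}\label{modulus}
|a(z')-a^k(z)|\leq C2^{-k}(1+n_k|z-z'|)\quad\hbox{for all }k,z,z'.
\end{equation}
It follows that $\Omega(z',r)\subset\Omega(z,Cr)$ whenever $\Omega(z',r)$ meets $\Omega(z,r)$ and $r\leq1/n_0$. It also follows that, for suitable constants $C_1$ and $C_2$,
\begin{equation}\label{nest}
\Omega(z,r)\subset\Omega^k(z',C_1r)\subset\Omega(z,C_2r)\quad\hbox{if }\tfrac1{n_{k+1}}<r\leq\tfrac1{n_k}\hbox{ and }|z-z'|\leq2^{-k}r.
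\end{equation}
The constant $n_0$ is taken so large that all these sets are embedded in the torus.

Once $n_{k+1}$ is chosen, let $\GG_k$ be the finite family of the sets $\Omega^k(z',C_1r)$, where $r\in]1/n_{k+1},1/n_k]$ is a power of $2$ and $z'$ runs over a finite $2^{-k}r$-dense subset of $X$. On such a set $\Omega$ we have $|a^{k+1}-a^k(z')|\leq C2^{-k}$. An affine change of variables to the unit cube therefore gives
\begin{equation}\label{start}
P_{k+1}(\Omega,2^{-k-1})\leq Cr.
\end{equation}
Our second requirement, allowed by Lemma \ref{oscillation}, is that $n_k$ be so large that
$$
P_k(\Omega,4^{-k})\leq(1+2^{-k})(1+2^{k+1}t)P_{k-1}(\Omega,t)
$$
for $t\in\{2^{1-k},4^{1-k}\}$ and all $\Omega\in\{X\}\cup\GG_0\cup\dots\cup\GG_{k-2}$.

Starting from \eqref{start}, we use this once with the first value of $t$, and from then on with the second. Since $\prod_l(1+2^{-l})(1+2^{3-l})<\infty$, we get $P_l(\Omega,4^{-l})\leq Cr$ for all $l\geq k+2$. Letting $l\to\infty$ and using \eqref{nest}, we obtain
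\begin{equation}\label{boxPI}
\inf_c\int_{\Omega(z,r)}|f-c|d\mu\leq Cr\int_{\Omega(z,Cr)}|Vf|d\mu
\end{equation}
for all $f\in C^\infty(X)$ and $r\leq1/n_0$. In the same way, $\inf_c\int_X|f-c|d\mu\leq C\int_X|Vf|d\mu$. Note also that $\mu(\Omega(z,r))=(2r)^{2N}\omega(r)^N$ is a doubling function of $r$.

Define
$$
d(z,z'):=\sup\{f(z)-f(z'):f\in C^\infty(X),\ |Vf|\leq1\}.
$$
Let $r$ be small. If $|Vf|\leq1$, then \eqref{boxPI}, applied to the sets $\Omega(z,2^{-l}r)$ and summed over $l$, shows that $f(z)$ is within $Cr$ of the mean of $f$ on $\Omega(z,r)$. If $z'\in\Omega(z,r)$, the means on $\Omega(z,r)$ and $\Omega(z',r)$ differ by at most $Cr$, again by \eqref{boxPI}. So $d(z,z')\leq Cr$. In the other direction, transport a fixed bump function from the unit cube to $\Omega(z,r)$. By \eqref{modulus}, the resulting function $\chi$ satisfies $|V\chi|\leq C/r$. So $d(z,z')\geq r/C$ for $z'\notin\Omega(z,r)$. Hence
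\begin{equation}\label{ballbox}
Q_{r/C}(z)\subset\Omega(z,r)\subset Q_{Cr}(z)\quad\hbox{for small }r.
\end{equation}
Thus $d$ is a distance which induces the topology of $X$, and $\mu$ is doubling.

We apply Lemma \ref{recognition} with $\cA=C^\infty(X)$ and $D=V$. By \eqref{ballbox}, $\Pi$ is Lipschitz and (i) holds. Condition (iii) follows from \eqref{boxPI} and the inequality on $X$. For $z'=z+(h,h')\in\Omega(z,r)$, Taylor's formula gives $f(z')=f(z)+Vf(z)\cdot h+O(r\omega(r)+r^2)$, which is (ii). For (iv), the bump functions above provide a smooth partition of unity $\{\chi_\alpha\}$ of bounded overlap, with $\chi_\alpha$ supported in a ball $Q_{Cr}(z_\alpha)$ and $|V\chi_\alpha|\leq C/r$. The functions $f_r:=\sum_\alpha f(z_\alpha)\chi_\alpha$ converge uniformly to $f$ as $r\to0$, and $|Vf_r(z)|\leq C\,\Lip(f|_{Q_{Cr}(z)})$. By the definition of $d$ they are equi-Lipschitz.

So $X$ is a $1$-PI space whose Cheeger differential has dimension $N$ and extends $V$, and $d$ may be replaced by an equivalent geodesic distance.

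\subsection*{Step 3. The phases}
We now produce maps whose gradients oscillate along the identity matrix $I_N$. Take $\theta^1:=0$. Let $j\geq1$ and $k:=j^2$, and assume that $a^k$ is known. We shall use a single phase $\theta^l=\theta$ for all $l$ with $j^2<l\leq(j+1)^2$.

Divide $X$ into small cubes, on each of which $a^k$ is within $2^{-k}/j$ of a constant vector $c$. On such a cube define $w_j=(w_{j,1},\dots,w_{j,N})$ by
$$
w_{j,i}(z):=2^k\eps\,\chi(z)\,\psi\Big(\frac{y_i-c_ix_i}\eps\Big),\quad\hbox{and put}\quad\sigma_i(z):=\chi(z)\,\psi'\Big(\frac{y_i-c_ix_i}\eps\Big).
$$
Here $0\leq\chi\leq1$ is smooth, compactly supported in the cube, and equal to $1$ on a concentric cube of relative volume at least $1-1/j$. The function $\psi$ is smooth and $1$-periodic, with $|\psi'|\leq1$, and $|\psi'|=1$ on a fraction at least $1-1/j$ of the period. If $\eps$ is small enough, then
\begin{equation}\label{wj}
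|w_j|\leq\frac1j,\qquad|V^kw_{j,i}|\leq\frac Cj,\qquad\big|2^{-k}\partial_{y_s}w_{j,i}-\sigma_i\delta_{is}\big|\leq\frac1j,
\end{equation}
and $K_j:=\{|\sigma_1|=\dots=|\sigma_N|=1\}$ has measure at least $1-C/j$. We choose a smooth $\theta$ with $\theta_i=0$ on $\{\sigma_i=1\}$ and $\theta_i=\pi$ on $\{\sigma_i=-1\}$. This is possible because these two compact sets are disjoint.

On $K_j$ we then have $2^k(a_i-a_i^k)=\sigma_ih_j+O(2^{-2j})$, where
$$
h_j(x):=\sum_{j^2<l\leq(j+1)^2}2^{k-l}\sum_{s=1}^N\cos(2\pi n_lx_s)
$$
does not depend on $i$. Since $V_s=V_s^k+(a_s-a_s^k)\partial_{y_s}$, \eqref{wj} gives
$$
|\nabla w_j|\leq C\hbox{ on }X\quad\hbox{and}\quad|\nabla w_j-h_jI_N|\leq C/j\hbox{ on }K_j.
$$
In particular $w_j\wsto0$.

\subsection*{Step 4. Conclusion}
The functions $h_j$ are bounded by $N$, have mean $0$ and mean square at least $N/8$, and their periods tend to $0$. So a subsequence generates a constant Young measure $\gamma$ on $[-N,N]$, with mean $0$ and positive variance.

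Let $m\geq1$ and $\xi\in\MM$. The gradients of the maps $\xi w_j:X\to\RR^m$ generate the image of $\gamma$ by $t\mapsto t\xi$. We use \eqref{selection} for rational $\xi$, and then continuity. For a.e.\ $z$, every $f\in\CC_z$ thus satisfies
$$
f(\zeta)\leq\int f(\zeta+t\xi)\,d\gamma(t)\quad\hbox{for all }\zeta,\xi\in\MM.
$$
Every mollification $g$ of $f$ satisfies the same inequality. Replacing $\xi$ by $s\xi$ and letting $s\to0$ gives $D^2g(\zeta)(\xi,\xi)\geq0$. So $f$ is convex, and $\CC_z$ is the cone of convex functions. The assertion on $\overline E$ follows from Theorem \ref{structure}(c). \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco, Semicontinuity problems in the calculus of variations, \emph{Arch. Rational Mech. Anal.} 86 (1984).

\bibitem{AM1} O. Anza Hafsa and J.-P. Mandallena, On the relaxation of variational integrals in metric Sobolev spaces, arXiv:1206.6643.

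\bibitem{AM2} O. Anza Hafsa and J.-P. Mandallena, $\Gamma$-convergence of nonconvex integrals in Cheeger--Sobolev spaces and homogenization, arXiv:1511.09296.

\bibitem{AM3} O. Anza Hafsa and J.-P. Mandallena, Relaxation of nonconvex unbounded integrals with general growth conditions in Cheeger--Sobolev spaces, arXiv:1604.05173.

\bibitem{AM4} O. Anza Hafsa and J.-P. Mandallena, Lower semicontinuity of integrals of the calculus of variations in Cheeger--Sobolev spaces, \emph{Calc. Var. Partial Differential Equations} 59 (2020).

\bibitem{Ba} J. M. Ball, Convexity conditions and existence theorems in nonlinear elasticity, \emph{Arch. Rational Mech. Anal.} 63 (1977).

\bibitem{BBS} G. Bouchitt\'e, G. Buttazzo and P. Seppecher, Energies with respect to a measure and applications to low dimensional structures, \emph{Calc. Var. Partial Differential Equations} 5 (1997).

\bibitem{BI} D. Burago and S. Ivanov, Gaussian images of surfaces and ellipticity of surface area functionals, \emph{Geom. Funct. Anal.} 14 (2004).

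\bibitem{Ch} J. Cheeger, Differentiability of Lipschitz functions on metric measure spaces, \emph{Geom. Funct. Anal.} 9 (1999).

\bibitem{CK} J. Cheeger and B. Kleiner, Inverse limit spaces satisfying a Poincar\'e inequality, arXiv:1312.5227.

\bibitem{CLM} A. Corbisiero, C. Leone and C. Mantegazza, Quasiconvexity in the Riemannian setting, \emph{Rend. Lincei Mat. Appl.} 36 (2025).

\bibitem{Da} B. Dacorogna, \emph{Direct methods in the calculus of variations}, second edition, Springer, 2008.

\bibitem{DLY} A. De Rosa, Y. Lei and R. Young, Construction of fillings with prescribed Gaussian image and applications, arXiv:2401.10858.

\bibitem{Ed} D. A. Edwards, Choquet boundary theory for certain spaces of lower semicontinuous functions, in \emph{Function algebras}, Scott-Foresman, 1966.

\bibitem{EB} S. Eriksson-Bique, Density of Lipschitz functions in energy, \emph{Calc. Var. Partial Differential Equations} 62 (2023); arXiv:2012.01892.

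\bibitem{EL} S. Eriksson-Bique and E. Le Donne, Non-smooth sub-Riemannian manifolds with non-integer dimension and a Poincar\'e inequality, arXiv:2610.17863.

\bibitem{Fr} I. Fragal\`a, Lower semicontinuity of multiple $\mu$-quasiconvex integrals, \emph{ESAIM Control Optim. Calc. Var.} 9 (2003).

\bibitem{HK} P. Haj{\l}asz and P. Koskela, Sobolev met Poincar\'e, \emph{Mem. Amer. Math. Soc.} 145 (2000).

\bibitem{KZ} S. Keith and X. Zhong, The Poincar\'e inequality is an open ended condition, \emph{Ann. of Math.} 167 (2008).

\bibitem{KP} D. Kinderlehrer and P. Pedregal, Gradient Young measures generated by sequences in Sobolev spaces, \emph{J. Geom. Anal.} 4 (1994).

\bibitem{KS} B. Kleiner and A. Schioppa, PI spaces with analytic dimension 1 and arbitrary topological dimension, arXiv:1504.06646.

\bibitem{KoS} R. V. Kohn and G. Strang, Optimal design and relaxation of variational problems I--III, \emph{Comm. Pure Appl. Math.} 39 (1986).

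\bibitem{Kr} J. Kristensen, Lower semicontinuity in spaces of weakly differentiable functions, \emph{Math. Ann.} 313 (1999).

\bibitem{La} T. J. Laakso, Ahlfors $Q$-regular spaces with arbitrary $Q>1$ admitting weak Poincar\'e inequality, \emph{Geom. Funct. Anal.} 10 (2000).

\bibitem{Ma} J.-P. Mandallena, On the relaxation of nonconvex superficial integral functionals, \emph{J. Math. Pures Appl.} 79 (2000).

\bibitem{Mo} C. B. Morrey, Quasi-convexity and the lower semicontinuity of multiple integrals, \emph{Pacific J. Math.} 2 (1952).

\bibitem{Sy} M. A. Sychev, A new approach to Young measure theory, relaxation and convergence in energy, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999).

\bibitem{Va} M. Valadier, Young measures, in \emph{Methods of nonconvex analysis}, Lecture Notes in Math. 1446, Springer, 1990.

\bibitem{We} N. Weaver, Lipschitz algebras and derivations II. Exterior differentiation, \emph{J. Funct. Anal.} 178 (2000).

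\end{thebibliography}

\end{document}
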